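\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\H{{\mathbb H}}
\def\Ac{{\mathcal A}}
\def\Oc{{\mathcal O}}
\def\Zc{{\mathcal Z}}
\def\G{\Gamma}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Gal{{\rm Gal}}
\def\Aut{{\rm Aut}}
\def\Tr{{\rm Tr}}

\title{From $\Q$-Lattices to the Modular Field by Counting Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\begin{verse}
{\em d'entro le leggi trassi il troppo e 'l vano\\
------ Dante, Par.\ VI 12}
\end{verse}

\noindent The Bost--Connes system \cite{BC} realizes the class field theory of $\Q$ through the symmetries of equilibrium states. Connes and Marcolli \cite{CM} built its two-dimensional counterpart out of $\Q$-lattices. These are pairs $(\Lambda,\phi)$ formed by a lattice $\Lambda\subset\C$ and a homomorphism
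$$\phi:\Q^2/\Z^2\to\Q\Lambda/\Lambda ,$$
and they are called invertible when $\phi$ is bijective. The main result of \cite{CM} comes in two parts. At inverse temperature $\beta>2$, the extremal KMS states correspond to the invertible $\Q$-lattices up to scaling \cite[Theorem 1.26]{CM}. At zero temperature, a generic such state turns the symmetries of the system into the automorphisms of the modular field \cite[Theorem 1.39]{CM}.

In this paper we give short proofs of both parts, stated below as Theorems \ref{kms} and \ref{main}.

The main difficulty is to show that an equilibrium state is carried by $\Q$-lattices commensurable with invertible ones. Earlier proofs do this prime by prime, through computations with Hecke operators. We replace those computations by one identity. A $\Q$-lattice is described by a point of the upper half plane and a matrix $\rho\in M_2(\hat\Z)$. Let $\delta(\rho)$ be the number of left divisors of $\rho$ in $M_2(\Z)^+/\SL_2(\Z)$. Then, for the measure $\mu$ of any KMS$_\beta$ state,
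$$\int\delta\,d\mu=\sum_{m\in\SL_2(\Z)\backslash M_2(\Z)^+}\det(m)^{-\beta}.$$
In words, {\em the mean number of divisors is the partition function}. For $\beta>2$ it is finite. So almost every $\rho$ has a divisor of largest determinant, and the quotient by that divisor is invertible.

For the second part, we show that the zero temperature values of an arithmetic observable are all encoded in one modular function, which can be any function integral over $\Q[j]$. The symmetries act on Gibbs sums by right translation. The intertwining formula then just says that Shimura's action is a group action.

The paper is arranged as follows.
\begin{itemize}
\item Section 2 reviews earlier work, and Section 3 sets up the system.
\item Section 4 classifies the KMS$_\beta$ states for $\beta>2$.
\item Sections 5 and 6 treat the symmetries and their Galois interpretation.
\end{itemize}
We take only definitions from \cite{CM}. Apart from textbook facts, the one result we quote is Shimura's description of the automorphisms of the modular field, which is needed to state the second theorem and is also used in \cite{CM}.

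\section{Earlier Developments}

The original proof of the classification \cite{CM} first reduces states to measures, by means of a quotient system, a quasi-central approximate unit and a partition of unity. It then solves a recursion for the probability of every type of elementary divisors at every prime, and applies the Borel--Cantelli lemma to the set of primes.

Laca, Larsen and Neshveyev \cite[Theorem 3.7]{LLN} gave a second proof, which is the simplest earlier one known to us. They pass to measures with a scaling property on $\H\times M_2(\A_f)$. They use Hecke operators to discard the singular matrices at each prime, and then reduce to $\GL_2(\A_f)$. Shen \cite{Shen} extended this method to $\GL_n$. Their local analysis also gives information for $\beta\le2$, where the count of divisors does not help. For $\beta>2$, Proposition \ref{mean} below makes it unnecessary.

Several of our ingredients are known. The identity of Lemma \ref{transport} is Renault's quasi-invariance condition \cite[II.5.4]{Ren}, and we use it as probabilists use the mass transport principle \cite{BLPS}. Lemma \ref{diag} is \cite[Proposition 1.30]{CM}. We prove it more directly, but from the same two observations: isotropy occurs only at $\rho=0$, and scalar matrices rescale the state. The principle that a convergent partition function forces KMS states to be of Gibbs type appears in \cite{EL}, in \cite[Theorem 3.5]{BLRS} for quasi-lattice ordered monoids, and in \cite{LLN2} for a class of groupoids. What we add is the count of divisors, which yields this principle for the $\GL_2$-system directly.

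The proof of the intertwining formula in \cite{CM} constructs observables from Eisenstein series and handles automorphisms and endomorphisms separately. Our treatment is a shortening of that proof. It uses the Shimura variety viewpoint of \cite{CMR,HP}. The description of arithmetic observables as Galois equivariant functions goes back to \cite{CM}; for the abelian systems, see Yalkinoglu's paper \cite{Y} and Neshveyev's appendix to it.

\section{$\Q$-Lattices and the $\GL_2$-System}

Let $R=\hat\Z$, let $\A_f=R\otimes\Q$, and put
$$G=\GL_2^+(\Q),\qquad \G=\SL_2(\Z),\qquad M=M_2(\Z)^+,\qquad K=\GL_2(R),$$
where $+$ means positive determinant. Thus $G\cap M_2(R)=M$ and $G\cap K=\G$. The group $G$ acts on $M_2(\A_f)\times\H$ by $g(\rho,\tau)=(g\rho,g\tau)$. We use the subsets
$$Y=M_2(R)\times\H,\qquad Y^\times=K\times\H,\qquad \Omega=\GL_2(\A_f)\times\H .$$
To $(\rho,\tau)\in Y$ one associates the $\Q$-lattice $(\Z+\Z\tau,\ \rho_1-\tau\rho_2)$, where $\rho_1,\rho_2$ are the rows of $\rho$. This identifies $X=\G\backslash Y$ with the space of $\Q$-lattices up to scaling. The invertible ones form the closed subset $X^\times=\G\backslash Y^\times$.

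Let $\Zc$ be the quotient of $\{(g,y)\in G\times Y: gy\in Y\}$ by the action
$$(g,y)\mapsto(\gamma_1g\gamma_2^{-1},\gamma_2y)$$
of $\G\times\G$. The action is proper, so $\Zc$ is locally compact, Hausdorff and second countable. We regard functions on $\Zc$ as invariant functions on $G\times M_2(\A_f)\times\H$, {\em equal to zero unless $y$ and $gy$ both lie in $Y$}. The product, adjoint and time evolution of $\Ac=C_c(\Zc)$ are
\begin{gather*}
(f_1*f_2)(g,y)=\sum_{h\in\G\backslash G}f_1(gh^{-1},hy)\,f_2(h,y),\\
f^*(g,y)=\overline{f(g^{-1},gy)},\qquad \sigma_t(f)(g,y)=\det(g)^{it}f(g,y).
\end{gather*}
For $y\in M_2(\A_f)\times\H$ let $G_y=\{g\in G:gy\in Y\}$. The representation $\pi_y$ of $\Ac$ on $\ell^2(\G\backslash G_y)$ has matrix entries
$$\pi_y(f)_{g,h}=f(gh^{-1},hy).$$
Up to equivalence it depends only on the orbit $Gy$, and every orbit meets $Y$. The $C^*$-algebra $A$ is the completion of $\Ac$ for the norm $\sup_y\|\pi_y(f)\|$.

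A compact set $L\subset\Zc$ involves finitely many double cosets $\G g\G$, and each is a finite union of left cosets and of right cosets. If $f$ is supported in $L$, the number of nonzero entries in a row or column of $\pi_y(f)$ is therefore bounded in terms of $L$. Hence
\begin{equation}\label{bound}
\|f\|\le C_L\sup|f| .
\end{equation}

We identify $X$ with the open and closed subset of $\Zc$ where $g\in\G$. For $k\in C_c(X)$ one has
\begin{equation}\label{module}
(k*f)(g,y)=k(gy)f(g,y),\qquad (f*k)(g,y)=f(g,y)k(y).
\end{equation}
So any sequence $0\le k_n\le1$ in $C_c(X)$ that is eventually $1$ on each compact set is an approximate unit for $A$.

A state $\varphi$ on $A$ is KMS$_\beta$ if and only if
\begin{equation}\label{KMS}
\varphi(b*a)=\varphi(a*\sigma_{i\beta}(b))\qquad\forall a,b\in\Ac,
\end{equation}
where $\sigma_{i\beta}(b)(g,y)=\det(g)^{-\beta}b(g,y)$ (cf.\ \cite[\S5.3.1]{BR}).

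Each coset in $\G\backslash M$ contains exactly one matrix $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $a,d\ge1$ and $0\le b<d$. Thus, for $\beta>2$,
\begin{equation}\label{partition}
Z(\beta):=\sum_{m\in\G\backslash M}\det(m)^{-\beta}=\sum_{a,d\ge1}d\,(ad)^{-\beta}=\zeta(\beta)\,\zeta(\beta-1)<\infty .
\end{equation}

\begin{defn}
A coset $m\G\in M/\G$ {\em divides} $\rho\in M_2(R)$ if $m^{-1}\rho\in M_2(R)$. For $y=(\rho,\tau)\in Y$, we let $\delta(y)\in\{1,2,\dots,\infty\}$ be the number of divisors of $\rho$. It depends only on the class of $y$ in $X$.
\end{defn}

\begin{lem}\label{divisors}
1) If the divisors of $\rho\in M_2(R)$ have bounded determinant, then $\rho\in MK$. In particular, $\delta(y)<\infty$ implies $y\in\Omega$.

2) For $y\in Y^\times$ one has $G_y=M$. For $y\in\Omega$ there is exactly one coset $\G g$ with $gy\in Y^\times$.
\end{lem}

\begin{proof}
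1) Take a divisor $m\G$ of largest determinant and put $u=m^{-1}\rho$. Suppose $u\notin K$. Then $u$ is singular modulo some prime $p$, so its columns modulo $p$ lie in a line of $(\Z/p\Z)^2$. The preimage of this line in $\Z^2$ is $m_1\Z^2$ for some $m_1\in M$ of determinant $p$. Since $pm_1^{-1}$ is integral, $m_1^{-1}u\in M_2(R)$. So $mm_1\G$ divides $\rho$, contrary to the choice of $m$.

2) For $u\in K$, we have $gu\in M_2(R)$ exactly when $g\in M$, and $gu\in K$ exactly when $g\in\G$. This gives the first claim and the uniqueness. For existence, let $y=(x,\tau)$. After multiplying by an integer we may assume $x\in M_2(R)$. Choose $N\ge1$ with $Nx^{-1}\in M_2(R)$. If $m\G$ divides $x$, then $Nm^{-1}=(m^{-1}x)(Nx^{-1})$ is integral, so $\det m\le N^2$. Now apply 1).
\end{proof}

For $y\in\Omega$ we write $[y]\in X^\times$ for the invertible $\Q$-lattice in the orbit $Gy$. The lemma identifies $X^\times$ with $G\backslash\Omega$.

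\section{KMS States and the Mean Number of Divisors}

Here is the first part of the result of Connes and Marcolli.

\begin{thm}\label{kms}
Let $\beta>2$.

1) For every invertible $\Q$-lattice $l=(\rho,\tau)$, the representation $\pi_l$ has positive energy.

2) The formula
\begin{equation}\label{gibbs}
\varphi_{\beta,l}(f)=Z(\beta)^{-1}\sum_{m\in\G\backslash M}\det(m)^{-\beta}f(1,m\rho,m\tau)
\end{equation}
defines an extremal KMS$_\beta$ state, with partition function $Z(\beta)=\zeta(\beta)\zeta(\beta-1)$.

3) The map $l\mapsto\varphi_{\beta,l}$ is a bijection from $X^\times$ onto the set of extremal KMS$_\beta$ states. Every KMS$_\beta$ state equals $\int\varphi_{\beta,l}\,d\nu(l)$ for a unique probability measure $\nu$ on $X^\times$.
\end{thm}

In the next three statements, $\varphi$ is a KMS$_\beta$ state with $\beta>0$.

\begin{lem}\label{diag}
There is a probability measure $\mu$ on $X$ with $\varphi(f)=\int_Xf(1,y)\,d\mu(y)$ for all $f\in\Ac$.
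\end{lem}

\begin{proof}
By \eqref{bound}, $\varphi$ is a complex Radon measure on $\Zc$. By \eqref{module} and \eqref{KMS}, this measure is annihilated by each function $k(gy)-k(y)$ with $k\in C_c(X)$. It is therefore supported where $\G gy=\G y$, that is, on the classes of pairs with $gy=y$.

Suppose $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\neq1$ fixes $y=(\rho,\tau)$. Then $(\tau,1)^t$ and $(\bar\tau,1)^t$ form a basis of eigenvectors of $g$, with eigenvalues $\lambda=c\tau+d$ and $\bar\lambda$. So $\lambda\ne1$, the matrix $g-1$ is invertible, and $\rho=0$. Hence $\varphi$ is supported on $X\cup\{\rho=0\}$.

Now fix $f\in\Ac$. Choose a real $k\in C_c(X)$ equal to $1$ at $y$ and at $gy$ for all $(g,y)$ in the support of $f$. Let $v(g,y)=k(y)$ for $g\in2\G$, and $v(g,y)=0$ otherwise. Then
$$v^**v=k^2,\qquad\sigma_{i\beta}(v)=4^{-\beta}v,\qquad(v*f*v^*)(g,\rho,\tau)=f(g,\rho/2,\tau),$$
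and \eqref{KMS} gives $\varphi(v*f*v^*)=4^{-\beta}\varphi(f)$. This says that the map $D(g,\rho,\tau)=(g,2\rho,\tau)$, which is a homeomorphism onto an open and closed subset of $\Zc$, satisfies $\varphi(DE)=4^{-\beta}\varphi(E)$ for relatively compact Borel sets $E$. If $E\subset\{\rho=0\}$, then $DE=E$, so $\varphi(E)=0$.

Thus $\varphi$ is a measure on $X$. It is positive, and its mass is $\lim\varphi(k_n)=1$.
\end{proof}

\begin{lem}\label{transport}
For every Borel function $f\ge0$ on $\Zc$,
\begin{equation}\label{mt}
\int_X\sum_{g\in\G\backslash G}f(g,y)\,d\mu(y)=\int_X\sum_{g\in\G\backslash G}\det(g)^{-\beta}f(g^{-1},gy)\,d\mu(y).
\end{equation}
\end{lem}

\begin{proof}
For $f\in C_c(\Zc)$, put $a=\sqrt f$. By Lemma \ref{diag}, the two sides are $\varphi(a^**a)$ and $\varphi(a*\sigma_{i\beta}(a^*))$, which agree by \eqref{KMS}. So the two sides are integrals against the same Radon measure on $\Zc$.
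\end{proof}

\begin{prop}\label{mean}
If $\beta>2$, then $\int_X\delta\,d\mu=Z(\beta)$. Consequently $y\in\Omega$ for $\mu$-almost every $y$.
\end{prop}

\begin{proof}
Apply \eqref{mt} to the characteristic function of $\{(g,y)\in\Zc:g^{-1}\in M\}$. The sum on the left counts the cosets $\G m^{-1}$, with $m\in M$, for which $m^{-1}y\in Y$. It equals $\delta(y)$. Since $MY\subset Y$, the sum on the right runs over all of $\G\backslash M$ and equals $Z(\beta)$ for every $y$. So $\delta$ is finite almost everywhere, and Lemma \ref{divisors} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kms}]
By Lemma \ref{divisors}, $\pi_l$ acts on $\ell^2(\G\backslash M)$. Let $\epsilon_m$ be the standard basis, and put $H\epsilon_m=\log\det(m)\,\epsilon_m$. Then $H\ge0$, and the formula for the matrix entries gives
$$\pi_l(\sigma_t(f))=e^{itH}\pi_l(f)e^{-itH}.$$
This proves 1). By \eqref{partition}, $\Tr(e^{-\beta H})=Z(\beta)$. The diagonal entries of $\pi_l(f)$ are $f(1,m\rho,m\tau)$, so \eqref{gibbs} is the Gibbs state $Z(\beta)^{-1}\Tr(\pi_l(f)e^{-\beta H})$. It is KMS$_\beta$ by the trace property.

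For a probability measure $\nu$ on $X^\times$, the average $\int\varphi_{\beta,l}\,d\nu(l)$ is again a KMS$_\beta$ state. Only the term $m\in\G$ of \eqref{gibbs} lies in $X^\times$, so the measure of this state restricts to $\nu/Z(\beta)$ on $X^\times$. Hence the state determines $\nu$.

Conversely, let $\varphi$ be a KMS$_\beta$ state with measure $\mu$. Given a Borel function $k\ge0$ on $X$, apply \eqref{mt} to $f(g,y)=k(y)\,1_{Y^\times}(gy)$. By Proposition \ref{mean} and Lemma \ref{divisors}, the sum on the left is $k(y)$ almost everywhere. We obtain
$$\int_Xk\,d\mu=\int_{X^\times}\sum_{m\in\G\backslash M}\det(m)^{-\beta}k(my)\,d\mu(y).$$
Taking $k=1$ shows that $\nu=Z(\beta)\,\mu|_{X^\times}$ is a probability measure. Taking $k$ arbitrary shows, by Lemma \ref{diag}, that $\varphi=\int\varphi_{\beta,l}\,d\nu(l)$.

We have thus an affine bijection from the probability measures on $X^\times$ to the KMS$_\beta$ states. The extreme probability measures are the point masses, and 2) and 3) follow.
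\end{proof}

\section{Symmetries and Zero Temperature}

As in \cite{CM}, a KMS$_\infty$ state is a state that is a weak limit of KMS$_\beta$ states as $\beta\to\infty$. For $l\in X^\times$, let
$$\varphi_l(f)=f(1,l)$$
be the vector state of $\epsilon_1$ in $\pi_l$. By \eqref{gibbs},
$$\|\varphi_{\beta,l}-\varphi_l\|\le2\,(1-Z(\beta)^{-1}),$$
which tends to $0$ uniformly in $l$. Apply this to the measures of Theorem \ref{kms} and take a vague cluster point. It follows that the KMS$_\infty$ states are the averages $\int\varphi_l\,d\nu(l)$ over probability measures on $X^\times$. The extremal ones are the $\varphi_l$.

The vector $\epsilon_1$ is cyclic. Indeed, $\pi_l(f)\epsilon_1$ has coordinates $f(m,\rho,\tau)$, and the points $(m,\rho,\tau)$, $m\in\G\backslash M$, are distinct in $\Zc$, with finitely many for each determinant. So $\pi_l$ is the GNS representation of $\varphi_l$. The {\em warming up} of $\varphi_l$, defined in \cite{CM} as the Gibbs state of this representation, is therefore $\varphi_{\beta,l}$.

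The symmetry group is $S=\Q^*\backslash\GL_2(\A_f)$. Each of its elements is the class of some $a\in\GL_2(\A_f)$ with $a^{-1}\in M_2(R)$. For such $a$, write $(\rho,\tau)a=(\rho a,\tau)$ and put
$$\theta_a(f)(g,y)=f(g,ya).$$
Right multiplication commutes with $G$, and $Ya^{-1}$ is open and closed in $Y$. So $\theta_a$ is a $*$-endomorphism of $\Ac$ commuting with $\sigma_t$, and $\theta_a\theta_b=\theta_{ab}$. It extends to $A$, since $\pi_y\circ\theta_a=\pi_{ya}\oplus0$.

These are the symmetries of \cite{CM}. The automorphism attached there to $u\in K$ is $\theta_u$. The endomorphism attached to $m\in M$ is $\theta_a$ for $a=m/\det m$, which has the same class in $S$ as $m$.

A KMS$_\beta$ state $\varphi$ is acted on by normalizing $\varphi\circ\theta_a$ to a state. To act on a KMS$_\infty$ state, one warms it up, acts at finite $\beta$, and lets $\beta\to\infty$. We write $\varphi\circ\alpha$ for the result in both cases, where $\alpha\in S$ is the class of $a$.

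\begin{prop}\label{action}
For $y\in\Omega$, $\beta>2$ and $\alpha\in S$ the class of $a$,
$$\varphi_{\beta,[y]}\circ\alpha=\varphi_{\beta,[ya]},\qquad\varphi_{[y]}\circ\alpha=\varphi_{[ya]}.$$
The right hand sides depend only on $\alpha$.
\end{prop}

\begin{proof}
For $y\in\Omega$ put
$$\psi_y(f)=\sum_{g\in\G\backslash G}\det(g)^{-\beta}f(1,gy).$$
Then $\psi_{hy}=\det(h)^\beta\psi_y$ for $h\in G$, and $\psi_y=Z(\beta)\varphi_{\beta,[y]}$ for $y\in Y^\times$. So $\psi_y$ is always a positive multiple of $\varphi_{\beta,[y]}$. The first formula now follows from $\psi_y\circ\theta_a=\psi_{ya}$, and the second by letting $\beta\to\infty$. Finally, $q\in\Q^*$ acts on $\Omega$ from the right as the scalar matrix $q\in G$ acts from the left, so $[yq]=[y]$.
\end{proof}

\section{The Arithmetic Observables and the Modular Field}

Let $F_N$ be the field of modular functions of level $N$ whose expansions in $q^{1/N}$ have coefficients in $\Q(\zeta_N)$, where $\zeta_N=e^{2\pi i/N}$. The modular field is $F=\bigcup_NF_N$. For $k$ prime to $N$, let $c_k$ be the operation that applies $\zeta_N\mapsto\zeta_N^k$ to these coefficients, and let $d_k={\rm diag}(k,1)\in\GL_2(\Z/N\Z)$.

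We quote the following from \cite[Theorem 6.6, Proposition 6.9, Theorem 6.23]{Sh}; see also \cite[Chapters 6 and 7]{Lang}. Those books use a right action $h\mapsto h^x$. As in \cite{CM}, we set $\Gal(x)h=h^{\tilde x}$ with $\tilde x=\det(x)x^{-1}$.

\begin{thm}[Shimura]\label{shimura}
The map $\Gal:\GL_2(\A_f)\to\Aut(F)$ is a surjective homomorphism with kernel $\Q^*$, and it has the following properties.
\begin{itemize}
\item[(a)] $\Gal(g)h=h\circ g^{-1}$ for $g\in G$.
\item[(b)] The group $K$ preserves $F_N$ and acts on it through $\GL_2(\Z/N\Z)$, with fixed field $\Q(j)$.
\item[(c)] The matrix $d_k$ acts on $F_N$ as $c_k$.
\end{itemize}
\end{thm}

Let $\Oc$ be the integral closure of $\Q[j]$ in $F$. Its elements are locally bounded, hence holomorphic, on $\H$. By (b), $\Oc$ is stable under $K$ and $F$ is algebraic over $\Q(j)$. So every element of $F$ has the form $h/P(j)$, with $h\in\Oc$ and $P$ a nonzero rational polynomial.

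A point $\tau$ is {\em generic} if evaluation $I_\tau(h)=h(\tau)$ embeds $F$ in $\C$. By the preceding remark, this happens exactly when $j(\tau)$ is transcendental. We then put
$$F_\tau=I_\tau(F),\qquad\Gal_\tau(x)=I_\tau\circ\Gal(x)\circ I_\tau^{-1}.$$

We recall the arithmetic observables of \cite[Definition 1.35]{CM}.

\begin{defn}\label{arith}
Let $f$ be a continuous function on $\Zc$ with finite support in $g\in\G\backslash G$, and write $f_{g,\rho}=f(g,\rho,\cdot)$. Then $f$ belongs to $\Ac_\Q$ if all the $f_{g,\rho}$ lie in $F$ and there is an integer $N_0$ with the following properties.
\begin{itemize}
\item The function $f_{g,\rho}$ depends on $\rho$ only modulo $N_0$.
\item For every multiple $N$ of $N_0$, every $g=r\,{\rm diag}(n,1)$ with $r\in\Q^*$ and $n\mid N$, and every $k$ prime to $N$, one has $f_{g,\rho}\in F_N$ and $f_{g,d_k\rho}=c_k(f_{g,\rho})$.
\end{itemize}
\end{defn}

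Such an $f$ is an unbounded multiplier of $A$. The state $\varphi_l$ extends to it by the same formula $\varphi_l(f)=f(1,l)$, which is its value on $f*k\in\Ac$ for any $k\in C_c(X)$ with $k(l)=1$.

We come to the second part of the result of Connes and Marcolli.

\begin{thm}\label{main}
Let $l=(\rho,\tau)$ be an invertible $\Q$-lattice with $\tau$ generic. Then $\varphi_l(\Ac_\Q)=I_\tau(\Oc)$, and this ring generates the field $F_\tau$. For every $\alpha\in S$ one has, on $\Ac_\Q$,
\begin{equation}\label{intertwine}
\varphi_l\circ\alpha=\Gal_\tau(\rho\,\alpha\,\rho^{-1})\circ\varphi_l .
\end{equation}
The map $\alpha\mapsto\Gal_\tau(\rho\alpha\rho^{-1})$ is the unique isomorphism of $S$ with $\Aut(F_\tau)$ that intertwines the two actions in this way.
\end{thm}

The proof rests on the function $\hat f=f_{1,1}\in F$ attached to $f\in\Ac_\Q$.

\begin{lem}\label{symbol}
The map $f\mapsto\hat f$ sends $\Ac_\Q$ onto $\Oc$. For every $y=(x,\tau)\in\Omega$,
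\begin{equation}\label{value}
\varphi_{[y]}(f)=\big(\Gal(x)\hat f\,\big)(\tau).
\end{equation}
\end{lem}

\begin{proof}
Take $N=N_0$, and consider the $u\in\GL_2(\Z/N\Z)$ such that
$$f_{1,u\rho}=\Gal(u)f_{1,\rho}\qquad\forall\rho .$$
They are closed under products. They include the $d_k$, by Definition \ref{arith} and (c). They include the image $\SL_2(\Z/N\Z)$ of $\G$, by (a) and the invariance $f(1,\gamma y)=f(1,y)$. So they are all of $\GL_2(\Z/N\Z)$, and $f_{1,u}=\Gal(u)\hat f$. This is \eqref{value} for $y\in Y^\times$. Both sides of \eqref{value} are constant on $G$-orbits, the right side by (a). So it holds on all of $\Omega$.

By (b), the coefficients of the polynomial $\prod_u(T-f_{1,u})$, with $u$ running over $\GL_2(\Z/N\Z)$, lie in $\Q(j)$. They are continuous on $\H$, and $j(\H)=\C$, so they lie in $\Q[j]$. Hence $\hat f\in\Oc$.

Conversely, given $h\in\Oc\cap F_N$, define
$$f_{g,\rho}=\begin{cases}\Gal(\rho\bmod N)\,h&\text{if $g\in\G$ and $\rho$ is invertible modulo $N$,}\\0&\text{otherwise.}\end{cases}$$
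This function is continuous because the conjugates of $h$ lie in $\Oc$. It is invariant under $\G\times\G$ by (a), and it satisfies Definition \ref{arith} by (c). Clearly $\hat f=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{symbol} gives $\varphi_l(\Ac_\Q)=I_\tau(\Gal(\rho)\Oc)=I_\tau(\Oc)$. This generates $F_\tau$, since $F$ is the field of fractions of $\Oc$.

Let $\alpha$ be the class of $a$. By Proposition \ref{action} and \eqref{value},
$$(\varphi_l\circ\alpha)(f)=I_\tau\big(\Gal(\rho a)\hat f\,\big)=\Gal_\tau(\rho a\rho^{-1})\,I_\tau\big(\Gal(\rho)\hat f\,\big)=\Gal_\tau(\rho\alpha\rho^{-1})\,\varphi_l(f),$$
which is \eqref{intertwine}. The map $\alpha\mapsto\Gal_\tau(\rho\alpha\rho^{-1})$ is an isomorphism by Theorem \ref{shimura}. It is unique because the values of $\varphi_l$ generate $F_\tau$.
\end{proof}

\end{document}
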